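# Proof of many-body delocalization by a finite thermal inclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a finite thermal inclusion thermalizes the random-field Heisenberg chain at arbitrarily strong disorder $W$. We use the kicked model simulated by Peacock and Sels, with the inclusion represented by one fixed Haar random unitary. A chain of $L$ spins relaxes on time average, from every initial state, within a time $T=(CW)^{2(L-1)}$, and all eigenstates are thermal, once the inclusion has slightly more than $\log_2T$ spins. The power of $W$ is exact, both for the time and for the required dimension of the inclusion. In a brickwork circuit with arbitrary fields, an inclusion of $O(L)$ spins thermalizes an entire $L\times L$ lattice.

## Introduction

Disorder can stop the motion of a single quantum particle [1], and many-body localization (MBL) is the proposal that this survives interactions at finite energy density [2]. Mathematical work on spin chains has concentrated on the localized side. It includes Imbrie's conditional construction [3], its recent revision and extension [4], and proofs of subdiffusion [5] and of localization in the quantum sun model [6].

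The main threat to MBL is a rare ergodic region. De Roeck and Huveneers [7] modeled such an inclusion by a random matrix. They argued that it absorbs every spin whose relaxation rate exceeds its level spacing, so that it thermalizes a length proportional to its own number of spins. The argument assumes that the eigenstate thermalization hypothesis (ETH) holds again after each absorption, and it remains heuristic [8]. It has been tested numerically with idealized localized spins [9], Markovian baths [10,11] and planted regions of weak disorder [12,13]. In particular, Peacock and Sels [12] coupled 12 strongly disordered spins to an inclusion of 10. They observed a decay of the imbalance up to $W=12$, on a time scale that they fitted by $e^{2.1W}$.

For an infinite bath, relaxation through a boundary spin is known qualitatively [14], and Ref. [15] bounds mixing times in terms of the depth of the undamped region. ETH is known for mean-field random matrices [16]. We know of no proof that a finite inclusion thermalizes the interacting chain at strong disorder.

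In this work we give such a proof, with no assumption on the eigenstates or level statistics of the chain. We also determine the dependence on disorder, which is a power law rather than an exponential.

## Embedded Inclusion Model

Region $A$ has $L\ge2$ spins, numbered starting from the inclusion, with Hamiltonian

$$H=\sum_{i=1}^{L-1}\mathbf S_i\cdot\mathbf S_{i+1}+W\sum_{i=1}^Lh_iS_i^z. \tag{1}$$

The $h_i$ are independent and uniform on $[-1,1]$, and $W\ge1$. The inclusion $B$ has $L_B$ spins, one of which, spin $0$, touches the chain. As in Ref. [12], one period of the evolution is

$$U=U_BU_AU_{AB},\qquad U_A=e^{-i\tau H},\qquad U_{AB}=e^{-i\theta\,\mathbf S_0\cdot\mathbf S_1}. \tag{2}$$

We assume $\gamma=\sin^2(\theta/2)>0$.

The model differs from that of Ref. [12] in two ways. First, following Ref. [7], we use a random matrix for the inclusion in place of a weakly disordered chain. The unitary $U_B$ is drawn once from the Haar measure and reused in every period, so the system is closed. Second, $\tau$ is drawn once, uniformly from a fixed interval $[\tau_1,\tau_2]\subset(0,\infty)$, which may be arbitrarily short. This avoids accidental resonances with the drive.

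We write

$$m=2^L,\qquad D=2^{L_B},\qquad N=mD,\qquad \epsilon_B=L_B/D.$$

For operators, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are the Hilbert–Schmidt, trace and operator norms. For maps on operators, $\|\cdot\|$ is the induced norm. Constants $C$ may change from line to line. Unless stated otherwise, they depend only on $\theta,\tau_1,\tau_2$ and a failure probability $\delta>0$.

Let $\mathcal Ux=U_AxU_A^\dagger$, and let $Q$ project onto the Pauli strings that act nontrivially on spin 1. Up to a phase, $U_{AB}=\cos\frac\theta2-i\sin\frac\theta2\,\mathrm{SWAP}$. Hence, for any $x$ on $A$,

$$\mathrm{Tr}_0\big[U_{AB}(\tfrac{\mathbb 1}{2}\otimes x)U_{AB}^\dagger\big]=(1-\gamma Q)x. \tag{3}$$

We will use concentration of measure [17]: if a real function $f$ on $\mathrm U(D)$ is $l$-Lipschitz in the Hilbert–Schmidt norm, then

$$\mathbb P(|f-\mathbb Ef|\ge s)\le2e^{-Ds^2/(Cl^2)}. \tag{4}$$

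## Block evolution

Let $\rho_A(\psi)$ be the reduced state of the whole disordered chain.

**Theorem 1.** *For every $\delta>0$ there is a $C$ such that, for any $L$, $L_B$ and $W$, the following holds with probability at least $1-\delta$. Every unit vector $\psi$ and every $|\lambda|=1$ satisfy*

$$\Big\|\rho_A(\psi)-\frac{\mathbb 1}{m}\Big\|_1^2\le T\big(\|(U-\lambda)\psi\|+\epsilon_B\big),\qquad T=(CW)^{2(L-1)}. \tag{5}$$

*For any fixed $h\in[-1,1]^L$ the same holds with $W^2$ replaced by $W^2+L$.*

In every eigenstate, the chain is therefore within $\sqrt{T\epsilon_B}$ of infinite temperature. This is strong ETH. It holds up to a length

$$L=(1-o(1))\,\frac{L_B\ln2}{2\ln(CW)}\qquad(L_B\to\infty),$$

which proves the linear law of Ref. [7] as a lower bound.

The theorem also controls the dynamics. For $t\ge2$, put $c_s=\sin(\pi s/t)$, $0\le s\le t$. Then

$$\sum_{s=1}^t(c_s-c_{s-1})^2\le\frac{\pi^2}{t^2}\sum_sc_s^2. \tag{6}$$

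A bar will denote the time average with weights proportional to $c_s^2$. Given an initial state $\psi$, set $\psi_\lambda=\sum_sc_s\lambda^{-s}U^s\psi$. Integrating $|\psi_\lambda\rangle\langle\psi_\lambda|$ over the unit circle shows that the time-averaged state is a mixture of the normalized $\psi_\lambda$. By Parseval's identity and (6), their residuals under $U-\lambda$ have mean square at most $\pi^2/t^2$ in this mixture. Convexity gives

$$\Big\|\bar\rho_A(t)-\frac{\mathbb 1}{m}\Big\|_1^2\le T\Big(\frac\pi t+\epsilon_B\Big) \tag{7}$$

for all initial states at once. In particular, the right side bounds $\bar I(t)^2$, where $I$ is the Néel imbalance measured in Ref. [12].

The proof rests on two lemmas. The first says that a nearly conserved operator must have an appreciable tail on spin 1.

**Lemma 1.** *With probability at least $1-\delta$ over $h$ and $\tau$, all traceless $x$ on $A$, all real $\omega$ and all $|\lambda|=1$ satisfy*

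$$\|x\|\le\Lambda\big(\|[H,x]-\omega x\|+\|Qx\|\big), \tag{8}$$

$$\|x\|\le\Lambda\big(\|\mathcal Ux-\lambda x\|+\|Qx\|\big), \tag{9}$$

*with $\Lambda=(CW)^{L-1}$. For any fixed $h$ the same holds with $W^2$ replaced by $W^2+L$.*

In control theory such inequalities are called Hautus tests. The second lemma says that the contact spin is nearly uncorrelated with the chain.

**Lemma 2.** *Let $U=U_BU_0$, where $U_0$ is any fixed unitary on spin $0$ and $A$. With probability at least $1-\delta$ over $U_B$, every unit $\psi$ and every $|\lambda|=1$ satisfy*

$$\Big\|\rho_{0A}(\psi)-\frac{\mathbb 1}{2}\otimes\rho_A(\psi)\Big\|_1^2\le Cm^3\big(\|(U-\lambda)\psi\|+\epsilon_B\big).$$

The lemmas are proved in Appendices A and B.

*Proof of Theorem 1.* Put $r=\|(U-\lambda)\psi\|\le2$, $\rho=\rho_A(\psi)$, $\rho'=\rho_A(U\psi)$ and $\Delta=\rho_{0A}-\frac{\mathbb 1}{2}\otimes\rho$. Then $\|\rho'-\rho\|\le2r$. By (3),

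$$\rho'=\mathcal U[(1-\gamma Q)\rho+\xi],\qquad \xi=\mathrm{Tr}_0[U_{AB}\Delta U_{AB}^\dagger].$$

We have $\|\xi\|\le\|\Delta\|_1$. Also $\xi=Q\xi$, because $\mathrm{Tr}_1\xi=\mathrm{Tr}_{01}\Delta=0$. Comparing purities gives

$$\|Q\rho\|^2-\|(1-\gamma)Q\rho+\xi\|^2=\|\rho\|^2-\|\rho'\|^2\le4r.$$

Thus $\gamma\|Q\rho\|\le\|\Delta\|_1+2\sqrt r$. Moreover $\|\mathcal U\rho-\rho\|\le\gamma\|Q\rho\|+\|\Delta\|_1+2r$. Lemma 2 now yields

$$\|\Delta\|_1+\|Q\rho\|+\|\mathcal U\rho-\rho\|\le Cm^{3/2}\sqrt{r+\epsilon_B}. \tag{10}$$

Apply (9) to $x=\rho-\mathbb 1/m$ with $\lambda=1$, use $\|x\|_1\le\sqrt m\,\|x\|$, and absorb the powers of $m$ into $C^{L-1}$. ∎

Lemma 1 also bounds the slowest rate in the Markovian test of Refs. [10,11], whose generator has the form $-i[H,\cdot]-\gamma_0Q$. A traceless eigenoperator with eigenvalue $-\Gamma-i\omega$ obeys $\Gamma\|x\|^2=\gamma_0\|Qx\|^2$ and $\|[H,x]-\omega x\|\le\gamma_0\|Qx\|$. So (8) gives

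$$\Gamma\ge\frac{\gamma_0}{(1+\gamma_0)^2}\,(CW)^{-2(L-1)}.$$

This power of $W$ was estimated perturbatively in Ref. [11]. As a lower bound it holds at every length, in the presence of all resonances.

The power is also optimal. Consider the correlation function $S(t)=N^{-1}\mathrm{Tr}[\sigma^z_n(t)\sigma^z_n]$ and its infinite-time average $S_\infty$.

**Theorem 2.** *Fix $2\le n\le L$ and put $T_n=W^{2(n-1)}$. Let $W\to\infty$, with $L_B$ and $t$ depending on $W$. The following limits hold in probability.*

*(a) Suppose $2^{L_B}/(L_BT_n)\to\infty$. Then $S(t)\to1$ if $t/T_n\to0$, while $\bar S(t)\to0$ if $t/T_n\to\infty$. Also $S_\infty\to0$.*

*(b) Suppose $L_B2^{L_B}/T_n\to0$. Then $S_\infty\to1$.*

The proof is in Appendix C. Spin $n$ thus passes from permanent memory to complete relaxation at

$$L_B=2(n-1)\log_2W+O(\log\log W).$$

Each spin has its own power-law time scale. The collapse in $te^{-2.1W}$ found in Ref. [12] therefore cannot be the large-$W$ law of this model.

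## Brickwork

We now let $A$ consist of $L$ layers of $w$ spins each, so that $w=L^{d-1}$ gives a cube in $d$ dimensions. Take

$$U_A=Y_2G_2Y_1G_1.$$

Here $G_1$ applies a gate $e^{-i\theta\,\mathbf S\cdot\mathbf S}$ between each spin of layer $k$ and its neighbor in layer $k+1$, for odd $k$. The unitary $G_2$ does the same for even $k$. Each $Y_j$ is a product of arbitrary unitaries on single layers, which contain the fields and the transverse bonds. The gates in $U_{AB}$ couple each spin of layer 1 to its own contact spin in $B$. The rest of $B$, its interior, has dimension $D_0=2^{L_B-w}$. The total dimension is again $N$.

**Theorem 3.** *Let $T=10(16/\gamma)^L$, and let $O$ be a traceless observable on $A$ with $\|O\|_\infty\le1$. For any $Y_1,Y_2$, the eigenstates $|a\rangle$ of $U$ satisfy*

$$\mathbb E\,\frac1N\sum_a|\langle a|O|a\rangle|^2\le C\,(T^2/D_0)^{1/3}. \tag{11}$$

*For any fixed initial product state and any $t\ge1$,*

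$$\mathbb E\,|\langle O(t)\rangle|\le2^{Lw/2}e^{2-t/T}+Ct/\sqrt{D_0}. \tag{12}$$

*The average is over $U_B$, and $C$ is an absolute constant.*

For a cube, take $t\approx LwT$ and $L_B=L^{d-1}+C'L$ with $C'$ large enough. Both bounds then vanish exponentially in $L$. For $d\ge2$, a vanishing fraction of the spins thus thermalizes the sample, whatever the fields.

*Proof.* **Step 1: the analogue of (9).** Let $Q_k$ project onto strings that are nontrivial somewhere in the first $k$ layers, and put $Q=Q_1$. For traceless $x$, let $f=\|\mathcal Ux-\lambda x\|$, and let $x'$ be $x$ after the first half step.

At each cut $k|k+1$, one of the two half steps has no crossing gate and so commutes with $Q_k$. The numbers $\|Q_kx\|$, $\|Q_kx'\|$ and $\|Q_k\mathcal Ux\|$ therefore differ by at most $f$. Call their maximum $e_k$.

Let $\mathcal G$ be the half step that crosses the cut, let $y$ be its input, and set $y_0=(1-Q_k)y$. Then $\|Q_k\mathcal Gy_0\|\le2e_k$. Applying (3) to each crossing gate gives

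$$\|(1-Q_k)\mathcal Gy_0\|^2\le\|y_0\|^2-\gamma\|Q_{k+1}y_0\|^2.$$

Hence $\sqrt\gamma\,\|Q_{k+1}y_0\|\le2e_k$, and $e_{k+1}\le3e_k/\sqrt\gamma+f$. Since $e_1\le\|Qx\|+f$ and $e_L=\|x\|$, inequality (9) holds with $\Lambda^2=(16/\gamma)^{L-1}$.

**Step 2: an ideal bath.** Suppose the contact spins are reset to infinite temperature in each period. By (3), $A$ evolves under $\Phi=\mathcal U\Psi$, where $\Psi=1$ on the kernel of $Q$ and $0\le\Psi\le1-\gamma$ on its range. With $f=\|(\Phi-\lambda)x\|\le2\|x\|$,

$$\gamma\|Qx\|^2\le\|x\|^2-\|\Phi x\|^2\le2f\|x\|,\qquad\|\mathcal Ux-\lambda x\|\le f+\|Qx\|.$$

So (9) implies $\|x\|\le18\Lambda^2f/\gamma$.

We convert this resolvent bound into decay by a discrete version of the argument in Ref. [18]. Apply it to $\sum_sc_s\lambda^{-s}\Phi^sx$, square, and integrate over $\lambda$. Since $\|\Phi^sx\|$ is nonincreasing, (6) gives $\|\Phi^tx\|\le18\pi\Lambda^2\|x\|/(\gamma t)$. Iterating,

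$$\|\Phi^tx\|\le e^{1-t/T}\|x\|\qquad(\mathrm{Tr}\,x=0). \tag{13}$$

**Step 3: the finite inclusion.** This step adapts ideas from the theory of pseudorandom unitaries [19,20]. Let $g$ be a $D\times D$ matrix of independent complex Gaussians of variance $1/D$. Homogeneous polynomials $p$ of degree $t$ in the matrix entries split into irreducible components under $\mathrm U(D)\times\mathrm U(D)$, labeled by partitions $\mu$ of $t$. These components are orthogonal for both the Gaussian and the Haar measure. On component $\mu$, the ratio of the two squared norms is $\prod_{(i,j)\in\mu}(1+\frac{j-i}{D})$ [21]. Therefore

$$\mathbb E|p(U_B)|^2\ge e^{-t^2/2D}\,\mathbb E|p(g)|^2.$$

Amplitudes at time $t$ are such polynomials. The same inequality thus holds, in the operator sense, between the averaged density matrices.

Write the initial state as $|i_0\rangle\otimes\chi$, where $i_0$ labels a basis state of the interior. Let $g_{ij}$ be the blocks of $g$, which act on the contact spins. With $U_0=U_AU_{AB}$, the Gaussian evolution gives

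$$\sum_{i_1,\dots,i_t}|i_t\rangle\otimes g_{i_ti_{t-1}}U_0\cdots g_{i_1i_0}U_0\,\chi.$$

A path with distinct $i_0,\dots,i_t$ is determined by its directed edges. By phase invariance of each block, its term is uncorrelated with every other term. Its blocks are independent, and averaging over one of them resets the contact spins and gives a factor $1/D_0$. Such paths have total weight at least $1-t^2/D_0$, and the other paths together contribute a positive operator.

The Haar-averaged state of $A$ therefore dominates $1-2t^2/D_0$ times the state obtained with resets. Both have unit trace, so they differ by at most $4t^2/D_0$ in trace norm. This error does not depend on the size of $A$.

**Step 4.** With resets, the state is $\Phi^{t-1}\rho_A(1)$, and (13) gives the first term of (12). The expectation $\langle O(t)\rangle$ is $2t$-Lipschitz in $U_B$, so by (4) its mean fluctuation is at most $Ct/\sqrt D$. Since we may assume $t^2\le D_0$, this proves (12).

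For (11), apply Step 3 to the mixed initial state $(\mathbb 1+O)/N$. This gives

$$\mathbb E\,N^{-1}\mathrm{Tr}[O(s)O]\le e^{1-|s|/T}+4s^2/D_0.$$

The operator $O_t=t^{-1}\sum_{s=0}^{t-1}O(s)$ has the same diagonal elements as $O$. The left side of (11) is thus at most $\mathbb E\,N^{-1}\mathrm{Tr}\,O_t^2\le CT/t+4t^2/D_0$. Choose $t=\lceil(TD_0)^{1/3}\rceil$. ∎

## Conclusions

A random-matrix inclusion thermalizes the interacting disordered chain over a length proportional to its own size, in all eigenstates and at any strong disorder. At fixed length and large $W$, the same power $W^{2(n-1)}$ sets the relaxation time of spin $n$ and, up to logarithms, the required dimension of the inclusion. This establishes the criterion of Ref. [7] in that limit.

The results have three limitations. We do not show that a weakly disordered chain acts as a Haar random inclusion. Our constants are too large to make predictions at the sizes simulated in Ref. [12]. Finally, we do not prove that absorbed spins strengthen the bath, which a runaway avalanche would require. The stability of MBL in the infinite Heisenberg chain therefore remains undecided here.

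## Appendix A: Tails of conserved operators

We prove Lemma 1 by a weighted (Carleman) estimate for $\mathcal L=[H,\cdot]$. Pauli strings are normalized to unit length. In Steps 1–4, constants $C$ are absolute. In particular, they do not depend on the parameters $\kappa$ and $\ell$ introduced below.

**Step 1: tridiagonal form.** Let $\mathcal H_k$ be spanned by the strings whose leftmost nontrivial site is $k$. Extend the chain to $k\le0$ by auxiliary sites with zero field. All vectors below occupy finitely many sectors $\mathcal H_k$.

On one site, define $J^a=[S^a,\cdot]$ and $K^a=\frac12\{S^a,\cdot\}$. The $J^a$ annihilate $\mathbb 1$ and act as spin-one matrices on the Pauli operators. Also $K^a\mathbb 1=\sigma^a/2$ and $K^a\sigma^b=\delta_{ab}\mathbb 1/2$. A bond contributes $\mathbf J_k\cdot\mathbf K_{k+1}+\mathbf K_k\cdot\mathbf J_{k+1}$ to $\mathcal L$. Hence

$$\mathcal L=\mathcal A+(V+V^\dagger)/\sqrt2, \tag{A1}$$

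where, on $\mathcal H_k$,

$$Vx=\frac1{\sqrt2}\sum_a\sigma^a_{k-1}J_k^ax,\qquad\mathcal A=Wh_kJ_k^z+\mathbf J_k\cdot\mathbf K_{k+1}+\mathcal L_{>k}.$$

Here $\mathcal L_{>k}$ contains the terms supported to the right of $k$, and terms involving site $L+1$ are omitted. Since $\mathbf J^2=2$, the map $V:\mathcal H_k\to\mathcal H_{k-1}$ is an isometry. Put $P=1-VV^\dagger$.

**Step 2: a modified diagonal part.** Set $\bar h_k=0$ for $k\le0$ and $\bar h_k=(\bar h_{k-1}+h_k)/2$ otherwise. Let $d$ multiply $\mathcal H_k$ by $d_k=W(\bar h_{k-1}-h_k)$, so that $|d_k|\le2W$. On $\mathcal H_k$ define

$$\mathcal B=W\bar h_kJ_k^z+\tfrac12\mathbf J_k\cdot\mathbf K_{k+1}+\mathcal L_{>k}.$$

Then $\|(\mathcal A-\mathcal B)y\|\le\|dy\|+\|y\|$.

Rotation invariance gives $(J^a_{k-1}+J^a_k)V=VJ^a_k$. The spin-one identity $\sum_bJ^bJ^aJ^b=J^a$ gives $V^\dagger J_k^aV=J_k^a/2$. Therefore $G^a=\frac12(J^a_{k-1}-J^a_k)V$ satisfies $V^\dagger G^a=0$. Substituting, we find on $\mathcal H_k$

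$$F:=[\mathcal B,V]=d_kG^z+F_0,\qquad F_0=-\mathbf G\cdot\mathbf K_{k+1}+\mathbf K_k\cdot\big(\tfrac12\mathbf J_{k-1}+\mathbf J_{k+1}\big)V.$$

We need four facts:

$$V^\dagger F=0,\qquad\|F_0\|\le C,\qquad\tfrac12\|x\|\le\|G^zx\|\le\|x\|,\qquad F_0V=0. \tag{A2}$$

The first holds because $V^\dagger G^a=0$ and the last term of $F_0$ leaves an identity on site $k$. The second is immediate. For the third, $V$ maps spin one onto the antisymmetric states of two spins one. There $|J^z_{k-1}-J^z_k|/2$ equals $1$ for total magnetization $0$, and $1/2$ for total magnetization $\pm1$.

For the fourth, abbreviate strings on sites $k-1,k,k+1$ by their Pauli labels, with $0$ for the identity. Then $V^2\sigma^b_{k+1}=\frac12\sum_c(|bcc\rangle-|cbc\rangle)$. With summation over $c$ and $e$, this vector is mapped as follows:

- by both $\mathbf J_{k-1}\cdot\mathbf K_{k+1}$ and $\mathbf J_k\cdot\mathbf K_{k+1}$, to $\frac i4\epsilon_{bce}|ce0\rangle$;
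- by $\mathbf K_k\cdot\mathbf J_{k-1}$, to $\frac i2\epsilon_{bce}|c0e\rangle$;
- by $\mathbf K_k\cdot\mathbf J_{k+1}$, to $-\frac i4\epsilon_{bce}|c0e\rangle$.

Both terms of $F_0V$ therefore vanish. The strings $V^j\sigma^b$ have the nested cross-product form familiar from the conserved charges of the clean chain [22].

**Step 3: a positive commutator.** Take a large constant $\kappa$, an integer $\ell\ge\kappa$, and $R_*=\ell^2W$. Starting from $q_{L+1}=0$, define

$$q_k=\begin{cases}q_{k+1}+1,&|d_k|<1/4,\\ \max(q_{k+1}-1,0),&\text{otherwise},\end{cases}\qquad R_k^2=R_*^2+\kappa q_k.$$

Let $R$ and $R_+$ multiply $\mathcal H_k$ by $R_k$ and $R_{k+1}$. Then

$$VR=R_+V,\qquad\|R-R_+\|\le1,\qquad R^2-R_+^2\ge\kappa(1-32d^2).$$

Put $M=\mathcal B-\omega+VR$. Since $F=PF$, direct expansion gives

$$M^\dagger M-MM^\dagger=(R_+P+F)^\dagger(R_+P+F)-F^\dagger F+R^2-R_+^2.$$

Take the expectation in a vector $y$ and use $\|Fy\|\le\|dy\|+C\|y\|$. For large $\kappa$ this yields

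$$\|M^\dagger y\|+\|RPy\|+\sqrt\kappa\,\|y\|\le CE,\qquad E:=\|My\|+\sqrt\kappa\,\|dy\|. \tag{A3}$$

It remains to control $\|dy\|$. From $M-M^\dagger=R(V-V^\dagger)+[V,R]$ we get $\|R(V-V^\dagger)y\|\le CE$. From $V^2-1=V(V-V^\dagger)-P$ we then get $\|R(V^2-1)y\|\le CE$.

Split $y=y_++y_-$ with $y_\pm=\frac12(1\pm V)y$. Since $[M,V]=F+V[R,V]$, we have $\|My_\pm\|\le CE$. Also $(V\mp1)y_\pm=\pm\frac12(V^2-1)y$. Consequently

$$\|(V\mp1)y_\pm\|\le CE/R_*,\qquad\|(\mathcal B-\omega\pm R)y_\pm\|\le CE. \tag{A4}$$

**Step 4: an uncertainty relation.** By (A4), $y_\pm$ lies almost in the range of $V^\ell$ and has a sharp frequency in each sector. We now show that disorder broadens the frequency of any such vector.

Let $\Pi=V^\ell V^{\dagger\ell}$ and $Y=(1-\Pi)\mathcal B\Pi$. Both preserve the sectors. By (A2), $V^\dagger\mathcal BV=\mathcal B$, so

$$YV^\ell=[\mathcal B,V^\ell]=\sum_{j=0}^{\ell-1}V^{\ell-1-j}FV^j.$$

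The terms have mutually orthogonal ranges, and $F_0$ enters only at $j=0$. Put $s_k^2=\sum_{j=1}^\ell d_{k+j}^2$, with $d_j=0$ for $j>L$. Then, on $\mathcal H_k$,

$$(s_k^2/8-C)\,\Pi\le Y^\dagger Y\le(2s_k^2+C)\,\Pi.$$

We claim that every $z\in\mathcal H_k$ and every real $\mu$ satisfy

$$s_k\|z\|\le C\big(\|(\mathcal B-\mu)z\|+\|z\|+\ell W\|(1-\Pi)z\|\big). \tag{A5}$$

This is trivial if $s_k$ is below a large absolute constant. It is also trivial if $\|(1-\Pi)z\|\ge\|z\|/2$, because $s_k\le2W\sqrt\ell$. In the remaining case, $\|Y\|\le Cs_k$ on $\mathcal H_k$ and $\|Yz\|\ge s_k\|z\|/C$.

On $\mathcal H_k$, the map $Y$ acts only on sites $k,\dots,k+\ell+1$. Hence $\|[Y^\dagger,\mathcal B]\|\le C\ell W\|Y\|$. Moreover $\Pi[Y^\dagger,\mathcal B]\Pi=Y^\dagger Y$. Therefore

$$\begin{aligned}\|Yz\|^2&\le|\langle z,[Y^\dagger,\mathcal B-\mu]z\rangle|+C\ell W\|Y\|\,\|z\|\,\|(1-\Pi)z\|\\&\le C\|Y\|\,\|z\|\big(\|(\mathcal B-\mu)z\|+\ell W\|(1-\Pi)z\|\big),\end{aligned}$$

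which proves (A5).

Now take $z=y_\pm$, with components $z_k\in\mathcal H_k$. By (A4), $\|z-(\pm V)^jz\|\le C\ell E/R_*$ for $j\le\ell$. The same bound then holds for $\|(1-\Pi)z\|$ and for $\|V^{\dagger j}z-(\pm1)^jz\|$. Apply (A5) to each $z_k$ with $\mu=\omega\mp R_k$, and sum the squares. Since $R_*=\ell^2W$,

$$\sum_{j=1}^\ell\|dV^{\dagger j}z\|^2\le\sum_ks_k^2\|z_k\|^2\le CE^2.$$

Each $\|dV^{\dagger j}z\|$ differs from $\|dz\|$ by at most $CE/\ell$. Hence $\sqrt\ell\,\|dy\|\le CE$.

Choose $\ell$ to be a large enough multiple of $\kappa$ that $\sqrt\kappa\,\|dy\|\le E/2$. Then $E\le2\|My\|$, and (A3) becomes

$$\|RPy\|+\sqrt\kappa\,(\|y\|+\|dy\|)\le C\|My\|. \tag{A6}$$

**Step 5: proof of (8).** Let $Z$ multiply $\mathcal H_k$ by $Z_k$, where $Z_L=1$ and $Z_{k-1}=\sqrt2R_kZ_k$. By (A1),

$$Z(\mathcal L-\omega)Z^{-1}=M+(\mathcal A-\mathcal B)+\tfrac12R^{-1}V^\dagger.$$

Applied to $y$, the last two terms have norm at most $\|dy\|+2\|y\|$. Fix $\kappa$ so large that they can be absorbed on the left of (A6).

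Take $y=Zx'$ with $x'=(1-Q)x$. The auxiliary sites do not enter $\mathcal Lx'$. We have $P=1$ on $\mathcal H_L$ and $Z_k\ge R_*$ for $k<L$, so

$$R_*\|x'\|\le CZ_1\|(\mathcal L-\omega)x'\|.$$

On the physical chain $\|\mathcal L\|\le3WL$, so (8) is trivial for $|\omega|\ge4WL$. Otherwise $\|(\mathcal L-\omega)Qx\|\le7WL\|Qx\|$, and (8) follows with $\Lambda=CLZ_1$.

Let $\bar q$ be the mean of $q_2,\dots,q_L$. The inequality of arithmetic and geometric means gives

$$Z_1^2\le(2R_*^2+2\kappa\bar q)^{L-1}.$$

We always have $\bar q\le L$, which proves the statement for fixed fields.

For random fields, the event $|d_k|<1/4$ has probability at most $1/4$, conditionally on $h_1,\dots,h_{k-1}$. These events are thus stochastically dominated by independent ones of probability $1/4$. The $q_k$ are increasing functions of them. So each $q_k$ is dominated by the stationary law of a reflected random walk with upward probability $1/4$, for which $\mathbb P(q\ge j)=3^{-j}$. Hence $\mathbb E\bar q\le1/2$, and $\bar q\le1/\delta$ with probability at least $1-\delta/2$. This proves (8).

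**Step 6: proof of (9).** There are at most $m^4$ differences $\nu$ between eigenvalues of $\mathcal L$. For each of them and for $\epsilon\le1$, the set of $\tau\in(0,\tau_2]$ with $\mathrm{dist}(\tau\nu,2\pi\mathbb Z\setminus\{0\})\le\pi\epsilon$ has measure at most $2\tau_2\epsilon$. For $\epsilon=1/(Cm^4)$, all these sets are avoided with probability at least $1-\delta/2$.

Split $x=u+v$, where $u$ is the spectral part of $x$ on which $|\mathcal U-\lambda|\le\epsilon$. Then $\|v\|\le\|\mathcal Ux-\lambda x\|/\epsilon$. By the choice of $\tau$, all frequencies in $u$ lie near one and the same solution $\omega$ of $e^{-i\tau\omega}=\lambda$. Hence $\|(\mathcal L-\omega)u\|\le C\|\mathcal Ux-\lambda x\|$. Applying (8) to $u$ gives (9), with $\Lambda$ increased by a factor $Cm^4$. ∎

## Appendix B: Decoupling of the contact spin

Write $u=U_B$. Fix $\epsilon\in[1/N,1]$, $|\lambda|=1$, and a Hermitian $X$ on spin $0$ and $A$ with $\mathrm{Tr}_0X=0$ and $\|X\|_\infty\le1$. Define

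$$\Omega=(U-\lambda)^\dagger(U-\lambda)+\epsilon^2,\qquad\alpha=\|\Omega^{-1/2}X\Omega^{-1/2}\|_\infty.$$

We bound $\alpha$ by estimating, for an integer $p\ge1$, the Gaussian integral

$$\mathcal I=\int_{\mathbb C^N}|\langle\phi,X\phi\rangle|^p\,e^{-\langle\phi,\Omega\phi\rangle}\,d\phi.$$

Here $d\phi$ is Lebesgue measure divided by $\pi^N$.

**Lower bound.** We have $\mathcal I\det\Omega=\mathbb E|\sum_j\alpha_j\xi_j|^p$. The $\alpha_j$ are the eigenvalues of $\Omega^{-1/2}X\Omega^{-1/2}$, and the $\xi_j$ are independent standard exponential variables. For any real $b$, an independent copy $\xi'$ gives $\mathbb E|\xi-b|^p\ge2^{-p}\mathbb E|\xi-\xi'|^p=2^{-p}p!$. Conditioning on all variables except the one with the largest $|\alpha_j|$, we obtain

$$\mathcal I\det\Omega\ge(\alpha p/2e)^p. \tag{B1}$$

**Determinants.** For $0<z<1$, the Cauchy identity and its dual expand $\det(1-zu)^{\mp m}$ in the orthonormal characters $s_\mu(u)$, as in Ref. [23]. For either sign,

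$$\mathbb E|\det(1-zu)|^{\pm2m}\le\sum_\mu z^{2|\mu|}s_\mu(1^m)^2=(1-z^2)^{-m^2}. \tag{B2}$$

The same bound holds for $\mathbb E|\det(1-z\bar\lambda U)|^2$. To see this, expand the determinant in the traces $\mathrm{Tr}[\wedge^j(u\otimes\mathbb 1)\wedge^jU_0]$. Different $j$ are orthogonal by phase invariance. If a representation $\pi$ has multiplicities $n_\mu$ and $\|Z\|_\infty\le1$, then $\mathrm{Tr}[\pi(u)Z]=\sum_\mu\mathrm{Tr}[\pi_\mu(u)Z_\mu]$ with $\|Z_\mu\|_\infty\le n_\mu$. Schur orthogonality gives

$$\mathbb E|\mathrm{Tr}[\pi(u)Z]|^2\le\sum_\mu n_\mu^2=\mathbb E|\mathrm{Tr}\,\pi(u)|^2.$$

So the mean square determinant is largest at $U_0=\mathbb 1$, where (B2) applies.

Choose $z$ with $z+z^{-1}=2+\epsilon^2$. Then $\Omega=z^{-1}(1-z\bar\lambda U)^\dagger(1-z\bar\lambda U)$, with $z\ge e^{-\epsilon}$ and $1-z^2\ge\epsilon/2$. Thus

$$\mathbb E\det\Omega\le e^{N\epsilon}(2N)^{m^2}. \tag{B3}$$

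**Upper bound.** Consider the kernel

$$k(\phi,\chi)=e^{-\epsilon^2(\|\phi\|^2+\|\chi\|^2)/2}\;\mathbb E\,e^{-\|\phi-u\chi\|^2}.$$

It is positive definite, because averaging the Gaussian kernel over $u$ in one argument is the same as averaging it independently in both. Therefore

$$\mathbb E\,e^{-\langle\phi,\Omega\phi\rangle}=k(\phi,U_0\phi)\le k(\phi,\phi)^{1/2}\,k(U_0\phi,U_0\phi)^{1/2}.$$

Since $U_0$ preserves $d\phi$, the Cauchy–Schwarz inequality removes it entirely:

$$(\mathbb E\mathcal I)^2\le\int k(\phi,\phi)\,d\phi\;\int|\langle\phi,X\phi\rangle|^{2p}k(\phi,\phi)\,d\phi.$$

The weight $k(\phi,\phi)$ is invariant under $\phi\to v\phi$ for $v\in\mathrm U(D)$, so we may average the integrand over $v$. The function $\langle v\phi,Xv\phi\rangle$ has mean zero and is $2\|\phi\|^2$-Lipschitz in $v$. By (4), its $2p$-th moment is at most

$$(Cp/D)^p\|\phi\|^{4p}\le(Cp/D)^p(4p/\epsilon^2)^{2p}e^{\epsilon^2\|\phi\|^2/2}.$$

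The integral of $k(\phi,\phi)e^{\epsilon^2\|\phi\|^2/2}$ is $\mathbb E\det\Omega^{-1}$, evaluated with $U_0=\mathbb 1$ and with $\epsilon/\sqrt2$ in place of $\epsilon$. By (B2) it is at most $(3N)^{m^2}$. Hence

$$\mathbb E\mathcal I\le(Cp/D)^{p/2}(4p/\epsilon^2)^p(3N)^{m^2}. \tag{B4}$$

**Conclusion.** Take the square root of (B1), average, and use Cauchy–Schwarz with (B3) and (B4):

$$\mathbb E(\alpha\epsilon^2)^{p/2}\le(Cp/D)^{p/4}e^{N\epsilon/2}(3N)^{m^2}.$$

Choose $p=\lceil N\epsilon+C_1m^2\ln N\rceil$. By Markov's inequality,

$$\alpha\epsilon^2\le C\sqrt{p/D}\le Cm^{3/2}\sqrt{\epsilon+\epsilon_B}, \tag{B5}$$

except with probability $(3N)^{m^2}N^{-C_1m^2}$.

We take a union bound over all dyadic $\epsilon\in[1/N,1]$, over $7N$ equally spaced values of $\lambda$, and over a $\frac12$-net of the allowed $X$, which needs at most $5^{3m^2}$ elements. For large $C_1$ the total failure probability is below $\delta$. Since $\alpha$ is a norm in $X$, the bound extends from the net to all $X$ at the cost of a factor 2.

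Given $\psi$ with residual $r$, take the nearest $\lambda$ on the grid and a dyadic $\epsilon$ with $r/2\le\epsilon\le\max(r,1/N)$. Then $|\langle\psi,X\psi\rangle|\le\alpha\langle\psi,\Omega\psi\rangle\le10\alpha\epsilon^2$. The trace norm in Lemma 2 is at most $2\sup_X|\langle\psi,X\psi\rangle|$, so (B5) proves the lemma. ∎

## Appendix C: Sharpness

We prove Theorem 2. Constants may now depend on $L$. We discard events of probability $O(\delta)$ and let $\delta\to0$ after $W\to\infty$.

**Relaxation.** Let $x_k$ be the component of a traceless $x$ in $\mathcal H_k$, with $x_0=0$. For $|\omega|\le4WL$, equation (A1) gives

$$\|x_{k+1}\|\le\sqrt2\,\|(\mathcal L-\omega)x\|+CW\|x_k\|+\|x_{k-1}\|.$$

So (8) holds with $\Lambda=CW^{n-1}$ if its left side is replaced by $\|x_1+\dots+x_n\|$. Step 6 of Appendix A and inequality (10) then give (7) for the state of the first $n$ spins, with $T=CT_n$. Applying this to the initial state $(\mathbb 1+\sigma_n^z)/N$ proves $\bar S(t)\to0$ and $S_\infty\to0$ in (a).

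**A nearly conserved spin.** Restrict $h$ to a compact set of probability at least $1-\delta$ on which $\sum_ih_iS^z_i$ has simple spectrum. Give bond $j$ of $H/W$ its own coupling $g_j$. For small couplings, the spectral projectors $P_{\mathbf s}$ that continue the spin configurations $\mathbf s\in\{\pm1\}^L$ are jointly analytic in the $g_j$, uniformly on this set [24].

Put $\zeta=\sum_{\mathbf s}s_nP_{\mathbf s}$. If $g_j=0$ for some $j<n$, the chain splits and $Q\zeta=0$. Hence $Q\zeta$ is divisible by $g_1\cdots g_{n-1}$. At $g_j=1/W$,

$$[H,\zeta]=0,\qquad\|\zeta-\sigma_n^z\|_\infty\le C/W,\qquad\|Q\zeta\|_\infty^2\le C/T_n.$$

The change of $\zeta$ in one period is

$$X=U^\dagger\zeta U-\zeta=U_{AB}^\dagger(Q\zeta)U_{AB}-Q\zeta.$$

Since $\mathrm{Tr}_{01}X=0$, we have $\langle\psi,X\psi\rangle=\mathrm{Tr}[X(\Delta+\frac{\mathbb 1}{2}\otimes Q\rho)]$. By (10), its square is at most $C(r+\epsilon_B)/T_n$. As $X$ is Hermitian, this bounds its compression to any spectral arc of $U$. In an eigenbasis of $U$, with eigenvalues $\lambda_a$, it follows that

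$$\sum_{b:\,|\lambda_a-\lambda_b|\le\epsilon}|X_{ab}|^2\le C(\epsilon+\epsilon_B)/T_n.$$

Now $|X_{ab}|=|\lambda_a-\lambda_b|\,|\zeta_{ab}|$. Summing over dyadic distances bounds the integrated spectral function:

$$\nu(\epsilon):=\frac1N\sum_{|\lambda_a-\lambda_b|>\epsilon}|(\sigma^z_n)_{ab}|^2\le\frac C{W^2}+\frac C{T_n}\Big(\frac1\epsilon+\frac{\epsilon_B}{\epsilon^2}\Big). \tag{C1}$$

We have $2(1-S(t))\le t^2\epsilon^2+4\nu(\epsilon)$. In case (a), eventually $\epsilon_B\le1/T_n$. Choosing $\epsilon=(tT_n)^{-1/2}$ shows that $S(t)\to1$ when $t/T_n\to0$.

**Small nonzero frequencies.** For (b) we must also control the weight at $0<|\lambda_a-\lambda_b|\le\epsilon$. Vary $v=Wh_n$ with everything else fixed, and denote derivatives by primes. Then

$$U'=-i\Theta U,\qquad\Theta=\int_0^\tau e^{-isH}S_n^ze^{isH}ds.$$

Both $\Theta$ and $\Theta'$ have operator norm at most $C$ for all fields. On the compact set above, $\Theta=\frac\tau2\sigma_n^z+O(1/W)$.

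Choose analytic eigenvalues $\lambda_a=e^{-i\phi_a}$ and analytic orthonormal eigenvectors [24]. Away from isolated crossings, perturbation theory gives

$$\phi_a'=\Theta_{aa},\qquad\phi_a''=(\Theta')_{aa}+\sum_{b:\,\lambda_b\ne\lambda_a}|\Theta_{ab}|^2\cot\frac{\phi_a-\phi_b}2.$$

Let $f$ be the periodic extension of $x(2\pi-x)/2$ from $[0,2\pi]$, with the convention $f'(0)=0$. Put

$$\mathcal F=\sum_{a,b}f(\phi_a-\phi_b),\qquad\chi_a=\sum_bf'(\phi_a-\phi_b).$$

Then $|\mathcal F'|\le CN^2$. The kink of $f$ is convex, so $\mathcal F'$ can only jump upward at a crossing. Between crossings,

$$\mathcal F''\ge-CN^2+\sum_{\lambda_a\ne\lambda_b}|\Theta_{ab}|^2(\chi_a-\chi_b)\cot\frac{\phi_a-\phi_b}2.$$

The summand is symmetric in $a$ and $b$, so we may assume $\phi_a-\phi_b=x\in(0,\pi]$ modulo $2\pi$. The function $\phi\mapsto\sum_cf'(\phi-\phi_c)$ has slope $-N$ and jumps by $2\pi$ at each level, where it takes the midpoint value. Hence $\chi_a-\chi_b\ge2\pi-Nx$. Using $x\cot(x/2)\le2$ and $\sum_{a,b}|\Theta_{ab}|^2\le CN$, we get

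$$\mathcal F''\ge-CN^2+2\pi\sum_{\lambda_a\ne\lambda_b}|\Theta_{ab}|^2\Big|\cot\frac{\phi_a-\phi_b}2\Big|.$$

For $0<|\lambda_a-\lambda_b|\le\epsilon\le1$, the cotangent has modulus at least $1/\epsilon$. Averaging over $v\in[-W,W]$ therefore gives

$$\mathbb E\,\frac1N\sum_{0<|\lambda_a-\lambda_b|\le\epsilon}|\Theta_{ab}|^2\le CN\epsilon. \tag{C2}$$

Finally, $1-S_\infty=N^{-1}\sum_{\lambda_a\ne\lambda_b}|(\sigma_n^z)_{ab}|^2$. Put $\eta=(L_BD/T_n)^{1/3}$, which tends to zero in case (b), and take $\epsilon=\eta/D$. Equations (C1) and (C2), with Markov's inequality, give

$$1-S_\infty\le C(W^{-2}+\eta)\to0.\qquad∎$$
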